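\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{Global equations for bicritical maps with a short critical cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Ramadas and Silversmith on the curves $\Per_{d,n}$ of degree-$d$ bicritical maps with a marked critical point of period $n$. Using the points of the critical cycle as coordinates, we write down a plane equation of degree $d$ for $\Per_{d,4}$. The $d^2$ punctures are cut out by $d$ concurrent lines, and smoothness follows from the triangle inequality. The same method presents $\Per_{2,5}$ as the elliptic curve 17a4 with ten points removed. We then determine, by reduction modulo primes, which of the punctures and which of the maps with both critical points in one cycle are torsion points. No Hurwitz space or transversality theorem is needed.
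\end{abstract}
\maketitle

\section{Introduction}

\subsection{Curves of critically periodic maps}
A rational map of degree $d\ge2$ is \emph{bicritical} if it has exactly two critical points. Up to conjugacy, such maps depend on two parameters \cite{Milnor2000}. Marking one critical point and requiring it to have exact period $n$ leaves a curve $\Per_{d,n}$, defined over $\Q$. The first example, $\Per_{2,1}$, is the parameter line of the polynomials $w^2+c$. One would like to know the genus, gonality, punctures and rational points of these curves. The following cases are relevant here.
\begin{itemize}
\item For $n\le4$ the curve $\Per_{2,n}$ is rational. A parametrization of $\Per_{2,4}$ can be found in \cite[Sec.~5]{FKS}.
\item The curve $\Per_{2,5}$ has genus one, by work of Stimson \cite{Stimson}. Canci and Vishkautsan \cite[Prop.~4.3]{CV} transformed it birationally into the elliptic curve 17a4.
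\item Ramadas and Silversmith \cite{RS} determined $\Per_{2,5}$ and all the curves $\Per_{d,4}$, together with their punctures. Their theorems are the subject of this paper.
\end{itemize}

\subsection{Summary of results}
We reprove Theorems 1.1--1.3 of \cite{RS} and add an explicit equation to the first of them.

\begin{thm}\label{thm:four}
Let $d\ge2$. The degree-$d$ curve $C_d\subseteq\P^2$ defined by
\[
F:=y^d-z^d+(y-x)(x^{d-1}+x^{d-2}z+\cdots+z^{d-1})=0
\]
is smooth. Exactly $d^2$ of its points satisfy $x^d=z^d$, and their complement is isomorphic over $\Q$ to $\Per_{d,4}$. Consequently the genus of $\Per_{d,4}$ is $\frac{(d-1)(d-2)}2$ and its gonality is $d-1$.
\end{thm}

\begin{thm}\label{thm:five}
The projective cubic $E$ with affine equation $y^2-3xy+x^3+x=0$ is the elliptic curve \textup{17a4}. Over $\Q$, the curve $\Per_{2,5}$ is isomorphic to the complement of ten points in $E$.
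\end{thm}

\begin{thm}\label{thm:torsion}
The group $E(\Q)$ has four elements, all of them punctures of $\Per_{2,5}$. None of the remaining six punctures is a torsion point. Exactly twenty points of $\Per_{2,5}$ represent maps whose two critical points share a cycle, and none of these is a torsion point.
\end{thm}

In particular we recover a result of Canci and Vishkautsan (see also Remark \ref{rem:irrational}).

\begin{cor}\label{cor:rational}
If $f\in\Q(w)$ has degree $2$, then no critical point of $f$ in $\P^1(\Q)$ has exact period $5$.
\end{cor}

Theorems \ref{thm:five} and \ref{thm:torsion} are proved in Section \ref{sec:five}, and Theorem \ref{thm:four} in Section \ref{sec:four}. These two sections are independent of each other.

\subsection{Comparison of methods}

\subsubsection*{Admissible covers}
The proofs in \cite{RS} take place in a compactified Hurwitz space. Its boundary strata are enumerated, and local equations for the curve are computed along them. The curve is then mapped to $\overline M_{0,5}$, which is blown down to $\P^2$. That method applies to other families and describes each puncture as a map between trees of spheres; we attempt neither. Our plane coordinates are the ones at which \cite{RS} arrives after blowing down. The equation of $E$ appears there, obtained by interpolation through the punctures, and so does the reciprocal of the second polynomial in \eqref{eq:lines}. The simplification comes from writing the map in these coordinates at the outset.

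\subsubsection*{Transversality}
Away from the boundary, \cite{RS} obtains smoothness from the theorems of Thurston and Epstein \cite{DH,Epstein}; see also \cite{LSS}. Those theorems rest on a strict contraction property for quadratic differentials. Here its place is taken by the inequality \eqref{eq:triangle} for two complex numbers.

\subsubsection*{Normal forms}
Imposing a critical orbit relation on a normal form is a standard technique \cite{Milnor1993,Stimson}, and the form $M(w^d)$ used below is taken from Milnor \cite{Milnor2000}. The closest precedent for Section \ref{sec:five} is \cite[Prop.~4.3]{CV}. There the \emph{first} three points of the cycle are normalized, and the resulting plane curve is afterwards transformed to Weierstrass form. Normalizing the \emph{last} three points gives a Weierstrass equation directly, with the affine punctures on three lines.

\subsection{Notation and conventions}
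Varieties are reduced and defined over $\Q$, and points are complex points unless otherwise stated. The genus, gonality and punctures of a smooth curve refer to its smooth projective completion. The dynamical variable is $w$. The label 17a4 denotes the curve $Y^2+XY+Y=X^3-X^2-X$, of discriminant $17$ \cite{Cremona}.

\section{Moduli spaces and normal forms}\label{sec:setup}

Let $f$ be bicritical of degree $d$, with critical points $p$ and $q$. By the Riemann--Hurwitz formula, its ramification divisor is $(d-1)(p+q)$. In particular $q$ is a regular function of $(f,p)$, and $f(p)\ne f(q)$. Suppose that $p=\infty$ and $q=0$. Composing $f$ with a M\"obius map that sends $f(p),f(q)$ to $\infty,0$ gives a constant multiple of $w^d$. Hence
\begin{equation}\label{eq:milnor}
f(w)=M(w^d)\qquad\text{for some M\"obius map }M.
\end{equation}
Conversely, every such map is bicritical with critical points $\infty$ and $0$.

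Let $V_{d,n}$ be the variety of pairs $(f,p)$ as above in which $p$ has exact period $n$. By definition, $\Per_{d,n}$ is the quotient of $V_{d,n}$ by the conjugation action of $\PGL_2$.

\begin{obs}\label{obs:slice}
Let $\pi:V_{d,n}\to U$ be a conjugation-invariant morphism of varieties with a section $s$, and suppose that every $v\in V_{d,n}$ is conjugate to $s(\pi(v))$. Then $\Per_{d,n}\cong U$. Indeed, $\pi$ and $s$ induce morphisms between $\Per_{d,n}$ and $U$ that are mutually inverse on points, and both varieties are reduced.
\end{obs}

In both applications, $\pi$ records the position of the critical cycle in a normalized coordinate, and $s$ is an explicit formula for $f$.

\section{Application 1: \texorpdfstring{$\Per_{2,5}$}{Per(2,5)} as a punctured cubic}\label{sec:five}

\subsection{The equation}
Put $W(x,y)=y^2-3xy+x^3+x$. The substitution $(X,Y)=(1-x,\,y-x-1)$ is invertible over $\Z$ and turns $Y^2+XY+Y-X^3+X^2+X$ into $W$. So $E$ is the curve 17a4, and the model $W=0$ has good reduction away from $17$. We take its point at infinity $O$ as the origin. We claim that $\Per_{2,5}$ is isomorphic to
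\[
U=\{(x,y): W(x,y)=0,\ \ y\ne0,\ \ y\ne1,\ \ y\ne x+1\}.
\]

Given $(f,p)\in V_{2,5}$, there is a unique coordinate in which the critical cycle reads
\begin{equation}\label{eq:cycle5}
p=x\mapsto y\mapsto\infty\mapsto0\mapsto1\mapsto x.
\end{equation}
The function $f-y$ has a double zero at $x$, a pole at $y$, and the value $-y$ at $\infty$. Therefore
\begin{equation}\label{eq:form5}
f(w)=y-\frac{y(w-x)^2}{(w-y)(w-r)}
\end{equation}
for some $r\in\C$ with $r\ne x$. The condition $f(0)=1$ gives $r=x^2/(y-1)$, so $y\ne x+1$. Since $(1-y)(1-r)=1-y+x^2$, the condition $f(1)=x$ gives
\begin{equation}\label{eq:cubic}
y(1-x)^2=(y-x)(1-y+x^2),
\end{equation}
which expands to $W(x,y)=0$. Thus $(x,y)\in U$.

Conversely, let $(x,y)\in U$ and set $r=x^2/(y-1)$. We have $x\ne0,1$, because $W(0,y)=y^2$ and $W(1,y)=(y-1)(y-2)$. Hence both sides of \eqref{eq:cubic} are nonzero, so $x\ne y$ and $r\ne1$. Also $r\ne0,x$. It follows that \eqref{eq:form5} has degree $2$, is critical at $x$, and has the $5$-cycle \eqref{eq:cycle5}. Observation \ref{obs:slice} now proves the claim.

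\subsection{The punctures}
On the lines $y=0$, $y=1$ and $y=x+1$, the polynomial $W$ restricts to
\[
x(x^2+1),\qquad(x-1)(x^2+x-1),\qquad(x-1)(x^2-x-1).
\]
So $E\setminus U$ consists of the ten points
\begin{equation}\label{eq:punctures}
O,\quad(0,0),\quad(1,1),\quad(1,2),\quad(\pm i,0),\quad
\Bigl(\tfrac{-1\pm\sqrt5}2,1\Bigr),\quad
\Bigl(\tfrac{1\pm\sqrt5}2,\tfrac{3\pm\sqrt5}2\Bigr).
\end{equation}
This proves Theorem \ref{thm:five}.\qed

\subsection{Maps with both critical points in the cycle}\label{sec:pcf}
For $1\le k\le4$, let $S_k\subseteq\Per_{2,5}$ be the set where the second critical point is $q=f^k(p)$. These sets are disjoint. Exchanging $p$ and $q$ gives a Galois-equivariant bijection $S_k\to S_{5-k}$, so it suffices to describe $S_1$ and $S_2$.
\begin{itemize}
\item We have $q=y$ exactly when \eqref{eq:form5} has a double pole. This means $r=y$, or $x^2=y(y-1)$. With $t=x/y$, it reads $(x,y)=\bigl(\frac t{1-t^2},\frac1{1-t^2}\bigr)$. Then $W=g_1(t)/(1-t^2)^3$, where
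\[
g_1=t^5+2t^3-t^2-2t+1,\qquad\operatorname{disc}g_1=-13\cdot347.
\]
\item We have $q=\infty$ exactly when \eqref{eq:form5} has a double zero at $\infty$. This means $r=2x-y$, or $(x-y+1)^2=1-y$. With $t=x-y+1$, it reads $(x,y)=(t-t^2,1-t^2)$. Then $W=(1-t)g_2(t)$, where $t=1$ gives the puncture $(0,0)$ and
\[
g_2=t^5-2t^4+3t^3-t^2-t+1,\qquad\operatorname{disc}g_2=2297.
\]
\end{itemize}
Both quintics are irreducible, since modulo $2$ neither has a root or the factor $t^2+t+1$. A root $t$ of $g_k$ therefore gives a point of $E$ whose field of definition $\Q(t)$ has degree $5$. This point is not in the list \eqref{eq:punctures}, so it lies in $S_k$. Hence $S_1\cup\dots\cup S_4$ has exactly twenty points, and the field of definition of each is generated by a root of $g_1$ or $g_2$.

\subsection{Rational points and torsion}
We use two textbook facts.
\begin{itemize}
\item \emph{Reduction} \cite[VII.2.1 and VII.3.4]{Silverman}. Let $L$ be a number field and $\lambda$ a prime of $L$ over $\ell\ne17$, with ramification index less than $\ell-1$. Then reduction modulo $\lambda$ is injective on the torsion subgroup of $E(L)$.
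\item \emph{Descent} \cite[Ch.~III, \S\S5--6]{ST}. For an elliptic curve $v^2=u(u^2+au+b)$ with $a,b\in\Z$, let $A(a,b)\subseteq\Q^\times/\Q^{\times2}$ consist of the classes of $1$, of $b$, and of the nonzero $u$-coordinates of rational points. Each class contains a divisor of $b$, positive or negative, and the Mordell--Weil rank $\rho$ satisfies $2^{\rho+2}=\abs{A(a,b)}\cdot\abs{A(-2a,a^2-4b)}$.
\end{itemize}
The next lemma is the usual inertia argument, as in the easy half of the N\'eron--Ogg--Shafarevich criterion.

\begin{lem}\label{lem:inertia}
Let $P\in E(\overline\Q)$, and let $L$ be the Galois closure of its field of definition. If some prime $\ell\ne17$ with $\ell-1>[L:\Q]$ ramifies in $L$, then $P$ has infinite order.
\end{lem}

\begin{proof}
Choose $\sigma\ne1$ in the inertia group of a prime $\lambda$ over $\ell$. Some Galois conjugate $Q$ of $P$ satisfies $\sigma Q\ne Q$. These two points have the same reduction modulo $\lambda$, so they are not both torsion. Hence $P$ is not torsion.
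\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
The order of $E(\Q)$ is recorded in \cite{Cremona}; here is a verification. Setting $u=-4x$ and $v=8y-12x$ turns $E$ into $v^2=u(u^2+9u+16)$. Suppose that a rational point has $u\ne0$ of odd $2$-adic valuation $m$. Then the square $(v/u)^2=9+u+16/u$ is $3$ modulo $4$ if $m\in\{1,3\}$, and has odd valuation otherwise. Both are impossible, so $A(9,16)\subseteq\{\pm1\}$. Real points of $v^2=u(u-1)(u-17)$ have $u\ge0$, so $A(-18,17)\subseteq\{1,17\}$. Thus $\rho=0$, and $E(\Q)$ injects into $E(\F_3)=\{O,(0,0),(1,\pm1)\}$. So $E(\Q)$ consists of the first four points of \eqref{eq:punctures}.

The point $(\pm i,0)$ and its negative $(\pm i,\pm3i)$ are distinct and congruent modulo $3$. As $3$ is unramified in $\Q(i)$, they are not torsion. For the last four punctures, apply Lemma \ref{lem:inertia} with $L=\Q(\sqrt5)$ and $\ell=5$. For the twenty points of Section \ref{sec:pcf}, the field $L$ is the splitting field of $g_1$ or $g_2$. It has degree at most $120$ and contains $\sqrt{-13\cdot347}$ or $\sqrt{2297}$, so the lemma applies with the prime $\ell=347$ or $\ell=2297$.
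\end{proof}

\begin{rem}\label{rem:irrational}
Corollary \ref{cor:rational} follows because $\Per_{2,5}(\Q)$ is empty. It is stated in \cite{RS} without assuming that the critical point is rational. If a quadratic map over $\Q$ has an irrational periodic critical point, then its other critical point is Galois conjugate to the first, and is periodic too. That case is covered by the computer-assisted census of Lukas, Manes and Yap \cite[Thm.~1]{LMY}: there are twelve conjugacy classes of postcritically finite quadratic maps over $\Q$, and none has a critical point of period $5$. The three theorems do not depend on this census.
\end{rem}

\section{Application 2: \texorpdfstring{$\Per_{d,4}$}{Per(d,4)} as a punctured plane curve}\label{sec:four}

In this section we prove Theorem \ref{thm:four}. It is convenient to work with
\[
G:=(x-z)F=(y-x)(x^d-z^d)-(z-x)(y^d-z^d).
\]
Let $U=C_d\cap\{x^d\ne z^d\}$. Equivalently, $U\subseteq\P^2$ is defined by $G=0$ and $x^d\ne z^d$.

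\subsection{The equation}\label{sec:eq4}
Given $(f,p)\in V_{d,4}$, place $p$ at $\infty$ and the other critical point at $0$, and write the cycle as
\begin{equation}\label{eq:cycle4}
\infty\mapsto x\mapsto y\mapsto z\mapsto\infty.
\end{equation}
The coordinate is unique up to scaling, so $[x:y:z]\in\P^2$ is well defined. The M\"obius map in \eqref{eq:milnor} sends $\infty$ to $x$ and $z^d$ to $\infty$. Therefore
\begin{equation}\label{eq:form4}
f(w)=x+\frac c{w^d-z^d},\qquad c\ne0.
\end{equation}
The remaining conditions $f(x)=y$ and $f(y)=z$ say that
\begin{equation}\label{eq:c}
(y-x)(x^d-z^d)=c=(z-x)(y^d-z^d).
\end{equation}
Thus $[x:y:z]\in U$.

Conversely, take a point of $U$, scaled so that $x-z=1$, and define $c$ by \eqref{eq:c}. If $c$ were zero, the two sides would give $y=x$ and $y^d=z^d$, contrary to $x^d\ne z^d$. So $c\ne0$, and \eqref{eq:c} shows that \emph{$x,y,z$ are pairwise distinct on $U$}. Hence \eqref{eq:form4} is a bicritical map of degree $d$ with the $4$-cycle \eqref{eq:cycle4}. By Observation \ref{obs:slice}, $\Per_{d,4}\cong U$.

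\subsection{The punctures}
The locus $x^d=z^d$ consists of the point $[0:1:0]$, which is not on $C_d$, and the points $[\zeta:t:1]$ with $\zeta^d=1$. We have
\begin{equation}\label{eq:lines}
F(\zeta,t,1)=
\begin{cases}
t^d-1&\text{if }\zeta\ne1,\\
t^d+dt-(d+1)&\text{if }\zeta=1.
\end{cases}
\end{equation}
Both polynomials have $d$ simple roots. Indeed, a multiple root of the second would satisfy $t^{d-1}=-1$, hence both $\abs t=1$ and $(d-1)t=d+1$, which is impossible. So $C_d\setminus U$ consists of exactly $d^2$ points, and $\partial F/\partial y\ne0$ at each of them.

\subsection{Smoothness}
If $u\ne v$ lie in the closed unit disc, then
\begin{equation}\label{eq:triangle}
\abs{\frac{u^d-v^d}{u-v}}=\abs{u^{d-1}+u^{d-2}v+\cdots+v^{d-1}}<d,
\end{equation}
since equality would force the $d$ terms to be equal and of modulus one, and so $u=v$. Now
\begin{align*}
\partial G/\partial x&=y^d-x^d+d\,x^{d-1}(y-x),\\
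\partial G/\partial y&=x^d-z^d+d\,y^{d-1}(x-z),\\
\partial G/\partial z&=z^d-y^d+d\,z^{d-1}(z-y).
\end{align*}
Scale a point of $U$ so that a coordinate of largest modulus equals $1$. The derivative of $G$ with respect to that coordinate is $u^d-v^d+d(u-v)$, where $u$ and $v$ are two of the distinct numbers $x,y,z$. By \eqref{eq:triangle} it is nonzero. Since $\nabla G=(x-z)\nabla F$ along $C_d$, we get $\nabla F\ne0$ on $U$.

Thus $\nabla F$ vanishes nowhere on $C_d$. So $C_d$ is a smooth plane curve of degree $d$, and in particular is irreducible of genus $g=\frac{(d-1)(d-2)}2$.

\subsection{Gonality}
That a smooth plane curve of degree $d$ has gonality $d-1$ is a classical theorem of Max Noether; we recall the standard proof. Projection from a point of $C_d$ has degree $d-1$. Suppose there is a map $C_d\to\P^1$ of degree $e$ with $1\le e\le d-2$, and let $D$ be a reduced fibre. For each point of $D$, some product of $d-3$ linear forms vanishes at the other $e-1$ points of $D$ but not at that one. Forms of degree $d-3$ cut out canonical divisors, so $h^0(K-D)=g-e$. Riemann--Roch then gives $h^0(D)=1$, although $D$ moves in a pencil. This contradiction completes the proof of Theorem \ref{thm:four}.\qed

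\begin{rem}
Projection from $[1:1:1]\in C_d$ is the function $(y-x)/(z-x)$, a cross-ratio of the cycle \eqref{eq:cycle4}. Likewise, the degree-$2$ function $x$ on $E$ is a cross-ratio of four points of the cycle \eqref{eq:cycle5}. So in both cases a cross-ratio realizes the gonality, as was observed in \cite{RS}.
\end{rem}

\end{document}
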